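\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\dn}{\Delta_n}
\newcommand{\one}{\mathbf 1}
\newcommand{\nn}[1]{\|#1\|_{N,n}}
\newcommand{\lp}[2]{\|#1\|_{\mathbb L^{#2}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\negl}{O(n^{-\infty})}
\newcommand{\TV}{\operatorname{TV}}
\renewcommand{\Re}{\operatorname{Re}}

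\title{Polynomial Minimax Rates for the Diffusion-Interaction Function in Particle Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We consider $N$ particles in $\R^d$ whose volatility is the convolution of an unknown function $\varphi$ with their empirical measure. One realization of the system is observed at $n$ equidistant times in a fixed interval. Recovering $\varphi$ has been regarded as a supersmooth deconvolution problem, and the known $L^2$-rates are logarithmic. For $\varphi$ of Sobolev regularity $s>1+d/2$, we prove that the minimax squared $L^2$-risk on any ball has the exact order $n^{-2s/(2s+d)}$ whenever $\sqrt n\le N\le n^A$, with $A$ arbitrary. This is the rate of direct nonparametric regression, and it does not depend on $N$. The drift, of convolution type, and the initial law are unknown. The information comes from the fluctuations of the empirical measure, which are lost in the mean-field limit: from $N$ independent copies of the McKean--Vlasov process, no estimator converges faster than $\log(Nn)^{-s}$.
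\end{abstract}

\tableofcontents

\section{Introduction}

Diffusions coupled through their empirical measure go back to McKean \cite{mck} and are now standard models in physics, biology and finance. Their behaviour for large populations is described by propagation of chaos \cite{szn}. Much of their statistical theory follows the same principle. The unknown is identified in the McKean--Vlasov limit, and the difference between the finite system and the limit is treated as an error term.

Parametric inference from discrete observations is developed along these lines in \cite{ahpp}. Nonparametric work mostly concerns the drift; see \cite{dmh,ycy} for the drift field and \cite{bpz} for the interaction function. In the limit, the interaction function appears only through its convolution with a smooth density, and \cite{bpz} proves a logarithmic lower bound for the $L^2$-risk. The polynomial rates of \cite{abppz,npr} rely on lower bounds for the Fourier transform of that density. A second line of work keeps $N$ fixed and observes many independent copies of the system. There, regression rates hold under a coercivity condition \cite{lmt,wsl}, and the behaviour as $N$ grows is listed in \cite{wsl} as an open direction.

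We study interaction through the diffusion coefficient. The particles $X^1,\dots,X^N$ take values in $\R^d$ and solve
\begin{equation}\label{ips}
dX^i_t=(V+F\star\mu^N_t)(X^i_t)\,dt+(\varphi\star\mu^N_t)(X^i_t)\,dW^i_t,\qquad \mu^N_t=\frac1N\sum_{j=1}^N\delta_{X^j_t},
\end{equation}
where $\varphi$ is scalar and the $W^i$ are independent $d$-dimensional Brownian motions. They are observed at the times $t_k=k\dn$, $0\le k\le n$, where $\dn=T/n$ and $T$ is fixed. The mean-field limit is
\begin{equation}\label{mkv}
d\overline X_t=(V+F\star\mu_t)(\overline X_t)\,dt+(\varphi\star\mu_t)(\overline X_t)\,dW_t,\qquad \mu_t=\mathrm{Law}(\overline X_t).
\end{equation}
The closest earlier work is that of Amorino, Pina and Podolskij \cite{app}, who introduced this estimation problem for $d=1$ and a general Lipschitz drift. When $\dn\sqrt N\to0$, their bound on the squared $L^2(\R)$-risk is, up to $\log\log N$ factors, the sum of two terms. The first, $\log(N)^{-r_1+1/2}$, is due to the spatial tails of $\varphi$. The second, $\log(N)^{-r_2+1/2}$, depends on its smoothness and is attributed to deconvolution. They conjecture that the bound is minimax optimal. Numerical methods for diffusion kernels in a related model appear in \cite{aac}.

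The objective of this paper is to determine the true cost of the deconvolution. We show that there is none. For every ball $B_R$ and in every regime $\sqrt n\le N\le n^A$,
\begin{equation}\label{main}
\inf_{\widehat\varphi}\ \sup\ \E\big[\|\widehat\varphi-\varphi\|^2_{L^2(B_R)}\big]\asymp n^{-2s/(2s+d)},
\end{equation}
where the supremum runs over a Sobolev ball of order $s$, and over the drifts and initial laws of Assumption \ref{ass}. For interactions of finite range the same holds in $L^2(\R^d)$. No balance condition such as $N\dn\to0$ is needed. We also prove that the risk is at least of order $\log(Nn)^{-s}$ if the data are $N$ independent copies of \eqref{mkv}. The deconvolution picture is thus correct for the limit equation and fails for the particle system.

The reason is that the Fourier transform of $\mu^N_t$ does not decay. It levels off at $N^{-1/2}$, and the Brownian motions keep renewing it. That such sampling fluctuations produce a coercivity constant of order $1/N$ is known for independent configurations \cite{lmt,wsl}. Our main technical result is an inequality of this strength along a single trajectory, on a fixed time interval. To exploit it we must also detect a signal of size $N^{-1/2}$ beneath a discretization error that may be much larger. Several tools are borrowed. Absolute increments are used as in \cite{app}, and we extrapolate them in the spirit of \cite{tt}. The noise is handled by the method of mixtures \cite{dls,aps}, and the coercivity proof follows the martingale small-ball strategy of \cite{smtjr}. For the lower bounds we avoid estimates on the $dN$-dimensional transition density, an obstacle pointed out in \cite{hp}, by iterating the freezing argument of \cite{fp}.

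Section \ref{sec2} constructs the estimator and bounds its error in an empirical norm. Section \ref{sec3} states the coercivity inequality. Section \ref{sec4} contains the minimax theorems, and Section \ref{sec5} the auxiliary results and the remaining proofs.

\subsection{Notation and probabilistic tools}

The filtration is $(\F_t)$, and $\lp{Z}{q}=\E[|Z|^q]^{1/q}$. We write $B_R$ for the centred ball of radius $R$, $\la x\ra=(1+|x|^2)^{1/2}$ and $\la\mu,f\ra=\int f\,d\mu$. The norm and scalar product of $L^2(\R^d)$ are $\|\cdot\|_2$ and $(\cdot,\cdot)$. The Fourier transform is $\widehat f(\xi)=\int e^{-i\xi\cdot x}f(x)dx$, and its support is the \emph{spectrum} of $f$. The symbol $\widehat\varphi$ is reserved for estimators. We set $\|f\|^2_{H^s}=(2\pi)^{-d}\int\la\xi\ra^{2s}|\widehat f|^2$.

The constants $c,C$, and those hidden in $\lesssim$, depend only on $d,T,A,R$, the constants in Assumption \ref{ass}, and the orders of the moments and derivatives involved. Throughout, $n$ is sufficiently large. A quantity is \emph{negligible}, written $\negl$, if it is at most $C_qn^{-q}$ for every $q$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has negligible probability.

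We use three classical tools. The first is the Bramble--Hilbert lemma \cite{ds}, combined with Sobolev's embedding. If $J$ runs over the cubes of a grid of side $\ell\le1$ and $M\ge s>d/2$, then
\begin{equation}\label{bh}
\sum_J\ell^d\inf_{\deg P<M}\|f-P\|^2_{L^\infty(J)}\lesssim\ell^{2s}\|f\|^2_{H^s}.
\end{equation}
The second is Assouad's lemma \cite[Theorem 2.12]{tsy}. If $(P_\theta)_{\theta\in\{0,1\}^\Lambda}$ satisfies $\TV(P_\theta,P_{\theta'})\le1/2$ whenever $\theta$ and $\theta'$ differ in one coordinate, then every estimator of $\theta$ has maximal expected Hamming loss at least $|\Lambda|/4$.

The third is the Hellinger distance, $\mathsf h^2(P,Q)=1-\int\sqrt{dP\,dQ}$. It satisfies $\TV\le\sqrt2\,\mathsf h$, and $\mathsf h^2$ is jointly convex and weakly lower semicontinuous. For diagonal matrices $\Gamma,\Gamma'$ with entries in $[1/2,2]$, uniformly in the dimension,
\begin{equation}\label{gauss}
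\mathsf h^2\big(\mathcal N(x,v\Gamma^2),\mathcal N(x',v\Gamma'^2)\big)\lesssim|x-x'|^2/v+\|\Gamma-\Gamma'\|^2_{\rm HS}.
\end{equation}

\subsection{Main assumptions}

Fix $s>1+d/2$, $\mathfrak m\in(0,1)$, $L\ge2\sqrt d$ and positive numbers $(L_j)_{j\ge0}$.

\begin{assumption}\label{ass}
The model satisfies the following conditions.
\begin{itemize}
\item[$\mathcal A_1)$] $\varphi=1+g$, where $\|g\|_{H^s}\le L$, and $\varphi\ge\mathfrak m$.
\item[$\mathcal A_2)$] $\|\nabla^jV\|_\infty\le L_j$ for all $j\ge0$, and $\|F\|_\infty+\|\nabla F\|_\infty+\|\nabla F\|_2\le L$.
\item[$\mathcal A_3)$] The $X^i_0$ are i.i.d., independent of the Brownian motions. Their law satisfies $\int|x|\,d\mu_0\le L$ and
\[
\int|f-\la\mu_0,f\ra|\,d\mu_0\le L\int|\nabla f|\,d\mu_0,\qquad f\in C^1_b(\R^d).
\]
\end{itemize}
\end{assumption}

We denote by $\mathcal P$ the set of all such $(\varphi,V,F,\mu_0)$, and by $\mathcal P_0$ the subset where $V=F=0$ and $\mu_0=\mathcal N(0,I_d)$. Under $\mathcal A_1)$ the function $g$ is bounded and Lipschitz, so \eqref{ips} and \eqref{mkv} have unique strong solutions. The constant $1$ is needed for ellipticity, since $\varphi\star\mu_t$ cannot be bounded below if $\varphi$ vanishes at infinity. Condition $\mathcal A_3)$ is Cheeger's inequality. It holds, for a suitable $L$, for point masses, log-concave laws \cite{bob} and their bounded perturbations. It implies exponential tails \cite{bgl}, so all moments of $X^i_t$ and $\overline X_t$ are bounded uniformly in $t$ and $N$.

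Unless stated otherwise, we work in the regime
\begin{equation}\label{regime}
\sqrt n\le N\le n^A,
\end{equation}
where $A\ge1$ is arbitrary and fixed.

\section{Construction of the estimator and a general error bound}\label{sec2}

\subsection{Construction of the estimator}

Let $\epsilon>0$ be a sufficiently small constant, depending only on $s$ and $d$. Set
\[
\Omega=n^{1/(2s+d)},\qquad\beta=n^\epsilon,\qquad\ell=\lceil\Omega\beta^{2d}\rceil^{-1},\qquad M=\lceil s+A(2s+d)\rceil.
\]
Note that $\Omega^{-2s}=\Omega^d/n$ is the rate in \eqref{main}. Let $\cT$ be the set of multiples of $M\dn$ in $[T/2,T-M\dn]$, so that $|\cT|\asymp n$. The construction has three steps.

\paragraph{Spot volatilities.} Let $c_1,\dots,c_M$ solve the Vandermonde system $\sum_lc_l\,l^{j/2}=\one_{\{j=0\}}$, $0\le j<M$. Writing $X^{i,1}$ for the first coordinate of $X^i$, put
\begin{equation}\label{Y}
Y^i_t=\sum_{l=1}^Mc_l\sqrt{\frac{\pi}{2l\dn}}\;\big|X^{i,1}_{t+l\dn}-X^{i,1}_t\big|,\qquad t\in\cT.
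\end{equation}

\paragraph{The volatility field.} Partition $\R^d$ into the cubes of the grid $\ell\Z^d$, and let $I=[-4,4]^d$. On each cube $J\subset I$, fit a polynomial of degree less than $M$ by least squares to the points $(X^i_t,Y^i_t-1)$ with $X^i_t\in J$. Take the solution of minimal norm if there are several. The resulting function, extended by $0$ outside $I$, is denoted by $\widetilde S_t$. It estimates $S_t=g\star\mu^N_t$ on $I$.

\paragraph{Regression in frequency cubes.} Fix $\Psi,\Theta$ whose Fourier transforms are smooth, even and $[0,1]$-valued. We require that $\widehat\Psi$ be supported in $[-\frac34,\frac34]^d$ with $\sum_{z\in\Z^d}\widehat\Psi(\cdot-z)=1$, and that $\widehat\Theta$ equal $1$ on this cube and be supported in $[-\frac78,\frac78]^d$. For $z,m\in\Z^d$, define
\[
\widehat\Psi_z(\xi)=\widehat\Psi(\xi/\beta-z),\qquad\psi_{z,m}(x)=\beta^{d/2}\Theta(\beta x-m)e^{i\beta z\cdot x},\qquad\omega_z=\beta\la z\ra.
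\]
Let $\mathcal Z=\{z\in\Z^d:\beta|z|\le\Omega\}$. For $z\in\mathcal Z$, the sieve is
\[
\mathcal S_z=\Big\{f_\theta=\sum_{|m|\le2\beta^2}\theta_m\psi_{z,m}\ :\ \theta_m\in\mathbb C,\ |\theta|\le L\Big\}.
\]
It has dimension $O(\beta^{2d})$, and $\|f_\theta\|_2\lesssim|\theta|$. Let $\chi(x)=\exp(-1/(9-|x|^2))\one_{\{|x|<3\}}$ and $\lambda_z=N^{-1}(\omega_z/\Omega)^{2s+1}$. We define $\widetilde g_z$ as the element $f_\theta$ of $\mathcal S_z$ that minimizes
\begin{equation}\label{contrast}
\frac1{|\cT|}\sum_{t\in\cT}\big\|\chi\,(\Psi_z\star\widetilde S_t-f_\theta\star\mu^N_t)\big\|_2^2+\lambda_z|\theta|^2,
\end{equation}
and we set
\begin{equation}\label{est}
\widehat\varphi=1+\Re\sum_{z\in\mathcal Z}\widetilde g_z.
\end{equation}
The estimator uses $s,L,A$ and $T$, but not $V,F,\mu_0$ or $R$.

The contrast rests on the identity $\Psi_z\star S_t=g_z\star\mu^N_t$, where $g_z=\Psi_z\star g$. It splits the problem into regressions of very small dimension. By the sampling theorem,
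\[
g_z=\sum_{m\in\Z^d}\theta^*_{z,m}\psi_{z,m},\qquad\theta^*_{z,m}=\beta^{-d/2}e^{-iz\cdot m}g_z(m/\beta),\qquad\sum_m|\theta^*_{z,m}|^2=\|g_z\|_2^2\le L^2.
\]
Let $g^*_z\in\mathcal S_z$ be this series restricted to $|m|\le2\beta^2$. Since $\Theta$ is a Schwartz function,
\begin{equation}\label{trunc}
\sup_{|x|\le\beta+3}|g_z(x)-g^*_z(x)|=\negl.
\end{equation}

\subsection{Main results}

The first result describes the reconstructed field. It is proved in Section \ref{pf:field}.

\begin{proposition}\label{field}
There are events $\mathcal G_t\in\F_t$, $t\in\cT$, whose intersection $\mathcal G$ has overwhelming probability, such that on $\mathcal G_t$
\[
\max_i|X^i_t|\le\beta\qquad\text{and}\qquad\widetilde S_t=\one_IS_t+\mathsf E_t+\mathsf B_t.
\]
Here $\mathsf E_t$ is $\F_{t+M\dn}$-measurable and, for every $\F_t$-measurable $u\in L^2(\R^d)$,
\[
\E\big[e^{\Re(\mathsf E_t,u)}\,\big|\,\F_t\big]\le e^{C\|u\|_2^2/N},\qquad\qquad\E\|\mathsf B_t\|_2^2\lesssim\frac{\dn+\ell^{2s}}N.
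\]
\end{proposition}

The factor $1/N$ in the bound on $\mathsf B_t$ is what permits every polynomial regime. We now bound the error of each regression in the empirical norm
\[
\nn{h}^2=\frac1{|\cT|}\sum_{t\in\cT}\|\chi\,(h\star\mu^N_t)\|_2^2.
\]

\begin{theorem}\label{pred}
Let $h_z=\widetilde g_z-g^*_z$. Under Assumption \ref{ass}, for all $z\in\mathcal Z$,
\[
N\,\E\big[\nn{h_z}^2\one_{\mathcal G}\big]\lesssim\Big(\frac{\omega_z}\Omega\Big)^{2s+1}\|g_z\|_2^2+\frac{\beta^d}n\Big(\frac\Omega{\omega_z}\Big)^{1/2}+\mathfrak b_z,
\]
where $\mathfrak b_z\ge0$ and $\sum_z\mathfrak b_z\lesssim\dn+\ell^{2s}$.
\end{theorem}

\begin{proof}
The kernel $\Psi_z$ is negligible beyond distance $1$, and $S_t$ is bounded. By \eqref{trunc} we thus have, on $\mathcal G$,
\[
\chi\,(\Psi_z\star\widetilde S_t)=\chi\,(g^*_z\star\mu^N_t)+\chi\,(\Psi_z\star\mathsf E_t)+\chi\,(\Psi_z\star\mathsf B_t)+\negl.
\]
Define
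\[
\mathsf M(\theta)=\frac1{|\cT|}\sum_{t\in\cT}\Re\big(\chi(\Psi_z\star\mathsf E_t),\chi(f_\theta\star\mu^N_t)\big),\qquad\mathfrak s^2=\sup_{\theta\ne0}\frac{\mathsf M(\theta)^2}{\nn{f_\theta}^2+\lambda_z|\theta|^2}.
\]
Compare the values of \eqref{contrast} at $\widetilde g_z$ and $g^*_z$, and apply Young's inequality. This gives, on $\mathcal G$,
\begin{equation}\label{basic}
\nn{h_z}^2\lesssim\lambda_z\|g_z\|_2^2+\mathfrak s^2+\frac1{|\cT|}\sum_{t\in\cT}\|\Psi_z\star\mathsf B_t\|_2^2+\negl.
\end{equation}
Since $\sum_z\widehat\Psi_z^2\le1$, the last two terms give $\mathfrak b_z$ by Proposition \ref{field}.

By the same proposition and successive conditioning, there is $v\asymp1/(Nn)$ such that
\[
\E\exp\big(v^{-1}(\mathsf M(\theta)-\tfrac12\nn{f_\theta}^2)\big)\le1\qquad\text{for all }\theta.
\]
Let $G$ be the Hermitian matrix of the form $\theta\mapsto\nn{f_\theta}^2$. Integrating against the Gaussian density proportional to $\exp(-\lambda_z|\theta|^2/(2v))$ yields
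\[
\E\big[\det(\mathrm{Id}+G/\lambda_z)^{-1}e^{\mathfrak s^2/(2v)}\big]\le1.
\]
By Jensen's and Hadamard's inequalities,
\begin{equation}\label{logdet}
\E[\mathfrak s^2]\le2v\sum_{|m|\le2\beta^2}\log\big(1+\E\nn{\psi_{z,m}}^2/\lambda_z\big).
\end{equation}
For $z=0$ the sum is $O(\beta^{2d}\log n)$, which is at most $\beta^d(\Omega/\omega_0)^{1/2}$.

Let $z\ne0$. The spectrum of $\psi_{z,0}$ has volume $O(\beta^d)$ and lies in $\{|\xi|\ge\beta/8\}$. On this set, Lemmas \ref{mf} and \ref{white} below give $\E|\partial^\alpha\widehat{\mu^N_t}(\xi)|^2\lesssim1/N$ for every $\alpha$. All derivatives of $\widehat\psi_{z,0}$ are $O(\beta^{-d/2})$. Plancherel's identity then gives $\E\|\la x\ra^p(\psi_{z,0}\star\mu^N_t)\|_2^2\lesssim1/N$ for every $p$. Up to a phase, $\psi_{z,m}$ is $\psi_{z,0}$ translated by $m/\beta$. Hence
\[
\E\nn{\psi_{z,m}}^2\lesssim N^{-1}\la m/\beta\ra^{-2p}.
\]
Take $p>d(2s+1)$ and use $\log(1+x)\lesssim x^{1/(4s+2)}$. The sum in \eqref{logdet} is then $O(\beta^d(\Omega/\omega_z)^{1/2})$.
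\end{proof}

\section{Coercivity of the empirical norm}\label{sec3}

If $\mu^N_t$ were replaced by $\mu_t$, the norm $\nn{h}$ would be negligible on $\mathcal S_z$ for every $z\ne0$. With the empirical measure, it controls the local $L^2$-norm at the price of a factor $N$. Put
\[
\overline\omega_z=\max(\omega_z,\beta^{2d}),\qquad K_0=\beta^{4d},\qquad K_z=(\overline\omega_z/\omega_z)^2\quad(z\ne0).
\]
Thus $K_z\le\beta^{4d}$ for all $z$, and $K_z=1$ as soon as $\omega_z\ge\beta^{2d}$.

\begin{theorem}\label{coer}
Under Assumption \ref{ass}, the following holds with overwhelming probability. For all $z\in\mathcal Z$ and all $h\in2\mathcal S_z$,
\[
\|h\|^2_{L^2(B_{R+1})}\lesssim K_z\,N\nn{h}^2+n^{-3}+\Omega^{-2s}\one_{\{z=0\}}.
\]
\end{theorem}

The proof is in Section \ref{pf:coer}. During a time of order $\overline\omega_z^{-2}$ the particles move almost independently, and they renew $h\star\mu^N_t$ by an amount of order $N^{-1/2}$. The interval $[T/2,T]$ contains many more such windows than the dimension of $\mathcal S_z$, which makes the bound uniform in $h$. The values of $h$ outside $B_{R+1}$ may be much larger than those inside, and the argument has to prevent them from cancelling the signal.

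\section{Analysis of the $L^2$-error}\label{sec4}

We can now prove the main upper bound.

\begin{theorem}\label{upper}
Let $R>0$. In the regime \eqref{regime}, the estimator \eqref{est} satisfies
\[
\sup_{\mathcal P}\E\big[\|\widehat\varphi-\varphi\|^2_{L^2(B_R)}\big]\lesssim n^{-2s/(2s+d)}.
\]
\end{theorem}

\begin{proof}
The loss is deterministically at most $n^C$. We may therefore restrict to the intersection of $\mathcal G$ with the event of Theorem \ref{coer}. Since $\sum_{z\in\mathcal Z}\widehat\Psi_z=1$ on $B_{\Omega/2}$, we have $\|g-\sum_{z\in\mathcal Z}g_z\|_2^2\lesssim\Omega^{-2s}$. By \eqref{trunc}, it remains to bound $\sum_zh_z$.

Multiply $h_z$ by a smooth cutoff equal to $1$ on $B_R$ and supported in $B_{R+1}$. Up to a negligible error in $L^2$, the product has spectrum in $\beta(z+[-1,1]^d)$. These cubes have bounded overlap and $|\mathcal Z|\lesssim n$, so
\[
\Big\|\sum_zh_z\Big\|^2_{L^2(B_R)}\lesssim\sum_z\|h_z\|^2_{L^2(B_{R+1})}+\negl\lesssim\sum_zK_zN\nn{h_z}^2+\Omega^{-2s}.
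\]
We take expectations and apply Theorem \ref{pred}. The terms $\mathfrak b_z$ contribute $O(\beta^{4d}(\dn+\ell^{2s}))=O(\Omega^{-2s})$. The other two terms, summed over the indices with $\omega_z<\beta^{2d}$, contribute at most $\beta^C(\Omega^{-2s-1}+\Omega^{1/2}/n)\lesssim\Omega^{-2s}$. The remaining indices have $K_z=1$ and contribute a constant times
\[
\Omega^{-2s}\sum_{z\ne0}\omega_z^{2s}\|g_z\|_2^2+\frac{\Omega^{1/2}}n\sum_{z\in\mathcal Z}\beta^d\omega_z^{-1/2}\lesssim\Omega^{-2s}+\frac{\Omega^d}n.\qedhere
\]
\end{proof}

The rate cannot be improved, even if the drift and the initial law are known.

\begin{theorem}\label{lower}
Let $R>0$. In the regime \eqref{regime},
\[
\inf_{\widehat\varphi}\sup_{\mathcal P_0}\E\big[\|\widehat\varphi-\varphi\|^2_{L^2(B_R)}\big]\gtrsim n^{-2s/(2s+d)},
\]
where the infimum runs over all estimators based on $(X^i_{t_k})_{i\le N,\,k\le n}$. The bound remains valid if $g$ is required to vanish outside $B_R$.
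\end{theorem}

The proof is in Section \ref{pf:lower}. The two theorems give \eqref{main}. Setting $\widehat\varphi=1$ outside $B_R$, we also obtain a global statement.

\begin{corollary}
In the regime \eqref{regime}, the minimax squared $L^2(\R^d)$-risk over the elements of $\mathcal P$ with $\operatorname{supp}g\subset B_R$ is of exact order $n^{-2s/(2s+d)}$.
\end{corollary}

\begin{remark}\rm
If $N<\sqrt n$, keep one observation time in $\lceil n/N^2\rceil$. About $N^2$ times remain, on a horizon in $[T/2,T]$, and Theorem \ref{upper} applies to them. The risk is therefore $O((n\wedge N^2)^{-2s/(2s+d)})$ for all large $N\le n^A$.
\end{remark}

The next result shows that the mean-field limit is a different statistical problem. It is the analogue, for the diffusion coefficient, of the logarithmic lower bound in \cite{bpz}. It is proved in Section \ref{pf:iid} and does not require \eqref{regime}.

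\begin{theorem}\label{iid}
Suppose that $N$ independent copies of \eqref{mkv} are observed at the times $t_0,\dots,t_n$. Then, for $R>0$ and $Nn$ large,
\[
\inf_{\widehat\varphi}\sup_{\mathcal P_0}\E\big[\|\widehat\varphi-\varphi\|^2_{L^2(B_R)}\big]\gtrsim\log(Nn)^{-s}.
\]
\end{theorem}

\subsection{Understanding the convergence rate}

The following count is heuristic and is not used in the proofs. Perturb $\varphi$ by a rapidly oscillating function $h$. Then $h\star\mu_t$ is essentially zero, whereas
\[
\E\big[(h\star\mu^N_t)(x)^2\big]\approx\frac1N\int h(x-y)^2\mu_t(dy).
\]
Each of the $Nn$ increments measures a volatility with noise of order one. The total information about $h$ is therefore of order $Nn\cdot\|h\|_2^2/N=n\|h\|_2^2$, as in a direct regression with $n$ observations. More particles give more measurements and a proportionally weaker signal. The simplified model behind the conjecture of \cite{app} replaces $\mu^N_t$ by $\mu_t$, and so discards exactly this signal. For an interaction in the drift, the same count gives the bounded quantity $T\|h\|_2^2$, which is consistent with \cite{bpz}.

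Our results have limits. They show that the deconvolution term in \cite{app} is not intrinsic, but they do not concern the tail term, which reflects distances that the particles never explore. The convolution form of the drift is used to prove that $\mu_t$ is smooth, and we do not cover general Lipschitz drifts. We also do not treat adaptation to $s$, or the exact rate outside \eqref{regime}.

\section{Auxiliary results and proofs}\label{sec5}

We write
\[
\sigma(t,x)=\varphi\star\mu_t(x),\qquad a=\sigma^2,\qquad b(t,x)=V(x)+F\star\mu_t(x),
\]
and $\sigma^N,a^N,b^N$ for the same functions with $\mu^N_t$ in place of $\mu_t$. We also set
\[
\mathcal L_t=\tfrac12a\Delta+b\cdot\nabla,\qquad\eta_t=\mu^N_t-\mu_t,\qquad\delta^i_t=(g\star\eta_t)(X^i_t)=(\sigma^N-\sigma)(t,X^i_t).
\]

\subsection{Auxiliary results}

\begin{lemma}\label{mf}
Let $T_0\in(0,T)$. The following hold uniformly in $t\in[T_0,T]$ and over $\mathcal P$.
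\begin{itemize}
\item[(i)] For each $j\ge0$, $\partial_t^j\mu_t$ stays in a bounded subset of the Schwartz space. All derivatives of $\sigma$ and $b$ in $(t,x)$ are bounded. On $\mathcal P_0$ this also holds with $T_0=0$.
\item[(ii)] The density $\mu_t$ is bounded below by a positive constant on any fixed ball.
\item[(iii)] For $p\in(1,2)$ and $f\in C^1_b$, we have $\int|f-\la\mu_t,f\ra|\,d\mu_t\lesssim\|\nabla f\|_{L^p(\mu_t)}$.
\end{itemize}
\end{lemma}

\begin{proof}
The law $\mu_t$ is stable in Wasserstein distance under mollification of $g,F$ and $\mu_0$. For (i) it therefore suffices to prove uniform bounds for smooth data. In that case $\mu_t$ belongs to every $H^m$ and solves $\partial_t\mu=\frac12\Delta(a\mu)-\operatorname{div}(b\mu)$.

(i) Let $y_m(t)=\|\nabla^m\mu_t\|_2^2$. Then
\[
y_m'=-(\nabla^{m+1}\mu,\nabla^{m+1}(a\mu))+2(\nabla^{m+1}\mu,\nabla^m(b\mu)).
\]
The functions $a,\nabla a,b$ are bounded. Since $\nabla g,\nabla F\in L^2$, we also have
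\[
\|\nabla^l\sigma\|_\infty+\|\nabla^lb\|_\infty\lesssim1+y_{l-1}^{1/2},\qquad l\ge1.
\]
Suppose that $y_0,\dots,y_{m-1}$ are bounded on $[t',T]$, a condition which is void for $m=0$. Then the derivatives of $a$ and $b$ up to order $m$ are bounded there. For $m\ge1$, the derivative $\nabla^{m+1}a$ is $O(1+y_m^{1/2})$ and multiplies only $\mu$, which is bounded in $L^2$. Leibniz's rule and $a\ge\mathfrak m^2$ give, for every $m\ge0$,
\[
y_m'\le-c\,y_{m+1}+C(1+y_m).
\]
Since $|\widehat\mu_t|\le1$, splitting the frequencies gives $y_m\lesssim y_{m+1}^\vartheta$ with $\vartheta=(2m+d)/(2m+d+2)<1$. Thus $y_m'\le-c\,y_m^{1/\vartheta}+C(1+y_m)$. This bounds $y_m$ on $[t'',T]$ for each $t''>t'$, whatever the value of $y_m(t')$. By induction all the $y_m$ are bounded on $[T_0,T]$. On $\mathcal P_0$, Gronwall's lemma bounds them on $[0,T]$.

The moment bounds show that all derivatives of $\widehat\mu_t$ are bounded. Interpolating on unit balls between these bounds and the $y_m$, we see that all derivatives of $\widehat\mu_t$ decay rapidly. The time derivatives are then obtained from the equation, by induction.

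(ii) The equation reads $\partial_t\mu=\operatorname{div}(\frac12a\nabla\mu+(\frac12\nabla a-b)\mu)$. It is uniformly parabolic with bounded coefficients, so its fundamental solution has a Gaussian lower bound \cite{aro}. Apply this bound from time $T_0/2$, at which a fixed ball carries mass at least $1/2$.

(iii) We mollify only $g$ and $F$. Let $P_{v,t}$ be the transition operators of $\mathcal L$. The coefficients are uniformly Lipschitz, so the Jacobian of the flow has bounded moments of all orders. By H\"older's inequality,
\[
|\nabla P_{v,t}f|\lesssim(P_{v,t}|\nabla f|^r)^{1/r},\qquad1<r<p.
\]
Now $f(\overline X_t)-P_{0,t}f(\overline X_0)=\int_0^t(\sigma\nabla P_{v,t}f)(\overline X_v)\cdot dW_v$. By the Burkholder--Davis--Gundy (BDG) inequality and Doob's inequality, the $\mathbb L^1$-norm of this integral is at most
\[
C\,\E\Big[\sup_{v\le t}\E\big[|\nabla f(\overline X_t)|^r\,\big|\,\F_v\big]^{1/r}\Big]\lesssim\|\nabla f\|_{L^p(\mu_t)}.
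\]
Applying $\mathcal A_3)$ to $P_{0,t}f$ completes the proof.
\end{proof}

The next lemma is Sznitman's coupling \cite{szn}. Let $\overline X^i$ solve \eqref{mkv} with Brownian motion $W^i$ and initial value $X^i_0$.

\begin{lemma}\label{couple}
For $q\ge2$, $t\le T$, and any deterministic $f$ with $|\nabla f(y)|\le\la y\ra^p$,
\[
\lp{X^i_t-\overline X^i_t}q+\lp{\delta^i_t}q+\lp{(b^N-b)(t,X^i_t)}q+\lp{\la\eta_t,f\ra}q\lesssim N^{-1/2}.
\]
\end{lemma}

\begin{proof}
Let $\overline\mu^N_t$ be the empirical measure of the $\overline X^i_t$. For $K\in\{g,F\}$,
\[
|K\star\mu^N_t(X^i_t)-K\star\mu_t(\overline X^i_t)|\lesssim|X^i_t-\overline X^i_t|+\frac1N\sum_j|X^j_t-\overline X^j_t|+|K\star(\overline\mu^N_t-\mu_t)(\overline X^i_t)|.
\]
Given $\overline X^i$, the last term is an average of bounded independent centred variables, up to $O(1/N)$. It is therefore $O(N^{-1/2})$ in $\mathbb L^q$. Exchangeability, BDG and Gronwall's lemma bound the first three quantities in the statement. For the fourth, replace $\mu^N_t$ by $\overline\mu^N_t$ and use H\"older's inequality and the moment bounds.
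\end{proof}

Applied to $e_\xi(y)=e^{-i\xi\cdot y}$, Lemma \ref{couple} loses a factor $|\xi|$. Parabolic smoothing removes this loss.

\begin{lemma}\label{white}
Let $q\ge2$, and let $f$ and its derivatives up to order $3$ be $O(\la y\ra^p)$. For $T/4\le t\le t+u\le T$ and all $\xi\in\R^d$,
\begin{equation}\label{white1}
\lp{\la\eta_t,fe_\xi\ra}q\lesssim N^{-1/2},
\end{equation}
and
\begin{equation}\label{white2}
\lp{\delta^i_{t+u}-\delta^i_t}q\lesssim\|g\|_*\sqrt{u/N},\qquad\text{where }\|g\|_*=\int\la\xi\ra|\widehat g(\xi)|\,d\xi\lesssim1.
\end{equation}
On $\mathcal P_0$ both bounds hold for all $t\ge0$.
\end{lemma}

\begin{proof}
For a smooth test function $w_v(y)$, It\^o's formula gives
\begin{equation}\label{ito}
\begin{split}
d\la\eta_v,w_v\ra={}&\la\eta_v,(\partial_v+\mathcal L_v)w_v\ra\,dv+\big\la\mu^N_v,\tfrac12(a^N-a)\Delta w_v+(b^N-b)\cdot\nabla w_v\big\ra\,dv\\
&+\frac1N\sum_i(\sigma^N\nabla w_v)(X^i_v)\cdot dW^i_v.
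\end{split}
\end{equation}
By Lemma \ref{couple}, it suffices to prove \eqref{white1} for $|\xi|\ge1$. For $v\in[T/8,t]$, take
\[
w_v=e_\xi U_v,\qquad U_v(y)=f(y)\exp\Big(-\tfrac12|\xi|^2\int_v^ta(r,y)\,dr\Big).
\]
Let $D_v=\exp(-\mathfrak m^2|\xi|^2(t-v)/4)$. By Lemma \ref{mf}(i), $U_v$ and its derivatives up to order $3$ are $O(D_v\la y\ra^p)$. The terms of order $|\xi|^2$ cancel in $(\partial_v+\mathcal L_v)w_v$. Hence
\[
|\nabla w_v|\lesssim|\xi|D_v\la y\ra^p,\qquad|\Delta w_v|+|\nabla(\partial_v+\mathcal L_v)w_v|\lesssim|\xi|^2D_v\la y\ra^p.
\]
Integrating \eqref{ito} and using Lemma \ref{couple} and BDG, we obtain
\[
\sqrt N\,\lp{\la\eta_t,fe_\xi\ra}q\lesssim|\xi|D_{T/8}+\int_{T/8}^t|\xi|^2D_v\,dv+\Big(\int_{T/8}^t|\xi|^2D_v^2\,dv\Big)^{1/2}\lesssim1.
\]
On $\mathcal P_0$ we start from time $0$. The initial term is then a centred i.i.d.\ average with $|w_0|\lesssim\la y\ra^p$.

Next apply \eqref{ito} with $w=e_\xi$ on $[t,t+u]$, and use \eqref{white1} with $f=a(v,\cdot)$ and $f=b(v,\cdot)$. This gives
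\[
\sqrt N\,\lp{\widehat\eta_{t+u}(\xi)-\widehat\eta_t(\xi)}q\lesssim\min\big(1,\la\xi\ra^2u+\la\xi\ra\sqrt u\big)\lesssim\la\xi\ra\sqrt u.
\]
Since $\delta^i_t=(2\pi)^{-d}\int\widehat g(\xi)\widehat\eta_t(\xi)e^{i\xi\cdot X^i_t}d\xi$ and $\lp{X^i_{t+u}-X^i_t}{2q}\lesssim\sqrt u$, the bound \eqref{white2} follows. Finally, $\|g\|_*\lesssim\|g\|_{H^{s'}}$ for every $s'>1+d/2$.
\end{proof}

\begin{lemma}\label{good}
With overwhelming probability, the following hold at all observation times $t\ge T/4$, and on $\mathcal P_0$ at all observation times.
\begin{itemize}
\item[(i)] $\max_i|X^i_t|\le\beta$, and $\mu^N_t(J)\lesssim\ell^d$ for every cube $J$ of the grid $\ell\Z^d$.
\item[(ii)] $\int_JP^2dx\lesssim\int_JP^2d\mu^N_t$ for every such cube $J\subset I$ and every polynomial $P$ of degree less than $M$.
\item[(iii)] For bounded continuous $f\ge0$, with $f^*(y)=\sup_{|y'-y|\le1/2}f(y')$,
\[
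\la\mu_t,f\ra\lesssim\la\mu^N_t,f^*\ra+\|f\|_\infty\frac{\beta^{d+1}}N,\qquad\la\mu^N_t,f\ra\lesssim\la\mu_t,f^*\ra+\|f\|_\infty\frac{\beta^{d+1}}N.
\]
\end{itemize}
\end{lemma}

\begin{proof}
By the moment bounds and Lemma \ref{couple}, w.o.p.\ $|X^i_t|\le\beta$ and $|X^i_t-\overline X^i_t|\le\beta N^{-1/2}$ for all $i$ and all observation times. Let $J^+$ be the closed $\beta N^{-1/2}$-neighbourhood of a set $J$. Chernoff's bound for the independent $\overline X^i_t$ shows that w.o.p., simultaneously for polynomially many pairs $(J,t)$,
\begin{equation}\label{count}
\mu^N_t(J)\le2\mu_t(J^+)+\beta/N,\qquad\mu_t(J)\le2\mu^N_t(J^+)+\beta/N.
\end{equation}
Since $2s+d>\max(4,2d)$ and $N\ge\sqrt n$, we have $\beta N^{-1/2}=o(\ell)$ and $\beta/N=o(\ell^d)$. Claim (i) follows because $\mu_t$ is bounded.

For (ii), divide $J$ into a large fixed number of equal subcubes. Each has $\mu^N_t$-mass at least $c\ell^d$, by Lemma \ref{mf}(ii) and \eqref{count} applied to the concentric cube of half the size. By Markov's inequality for polynomials, $|P|\ge\frac12\sup_J|P|$ on one of these subcubes.

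For (iii), apply \eqref{count} to a partition into cubes of diameter $1/4$. Only $O(\beta^d)$ of them meet $B_\beta$, and $\mu_t(B_\beta^c)$ is negligible. Moreover, $\sup_Jf\le f^*$ on $J^+$, and the sets $J^+$ have bounded overlap.
\end{proof}

We now decouple the particles over a short window. Given $t\ge T/4$, let $\gamma^i=\sigma^N(t,X^i_t)/\sigma(t,X^i_t)$, which is bounded above and below. For $v\ge t$, define
\begin{equation}\label{tilde}
d\widetilde X^i_v=b(v,\widetilde X^i_v)\,dv+\gamma^i\sigma(v,\widetilde X^i_v)\,dW^i_v,\qquad\widetilde X^i_t=X^i_t.
\end{equation}
These processes are independent given $\F_t$.

\begin{lemma}\label{dec}
For $q\ge2$ and $t+u\le T$, we have $\lp{X^i_{t+u}-\widetilde X^i_{t+u}}q\lesssim u/\sqrt N$.
\end{lemma}

\begin{proof}
The difference of the two volatilities at time $v$ equals
\[
(\delta^i_v-\delta^i_t)+\delta^i_t\Big(1-\frac{\sigma(v,X^i_v)}{\sigma(t,X^i_t)}\Big)+\gamma^i\big(\sigma(v,X^i_v)-\sigma(v,\widetilde X^i_v)\big).
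\]
By Lemmas \ref{mf}--\ref{white}, the first two terms are $O(\sqrt{(v-t)/N})$ in $\mathbb L^q$. The third is $O(|X^i_v-\widetilde X^i_v|)$. The drifts differ by $O(|X^i_v-\widetilde X^i_v|)$ plus a term that is $O(N^{-1/2})$ in $\mathbb L^q$. We conclude by BDG and Gronwall's lemma.
\end{proof}

\begin{lemma}\label{resp}
For $t\in\cT$ we have $Y^i_t=\sigma^N(t,X^i_t)+\zeta^i_t+r^i_t$, where $\E|r^i_t|^2\lesssim\dn/N$. The $\zeta^i_t$ are $\F_{t+M\dn}$-measurable. Given $\F_t$, they are independent, centred and subgaussian with a bounded parameter.
\end{lemma}

\begin{proof}
Let $\widetilde Y^i_t$ be \eqref{Y} computed from \eqref{tilde}, and put $\zeta^i_t=\widetilde Y^i_t-\E[\widetilde Y^i_t|\F_t]$. The stated properties of $\zeta^i_t$ hold because the coefficients in \eqref{tilde} are bounded. By Lemma \ref{dec}, $\E|Y^i_t-\widetilde Y^i_t|^2\lesssim\dn/N$. Since $\dn^M\lesssim\dn/N$, it remains to prove that
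\begin{equation}\label{rich}
\E[\widetilde Y^i_t|\F_t]=\sigma^N(t,X^i_t)+O(\dn^{M/2}).
\end{equation}

Condition on $\F_t$ and write $x=X^i_t$, $\gamma=\gamma^i$. For $\varepsilon^2\le M\dn$, the process $Z_v=(\widetilde X^i_{t+\varepsilon^2v}-x)/\varepsilon$, $v\in[0,1]$, has bounded moments and generator
\[
\mathcal K^\varepsilon=\tfrac12\gamma^2a(t+\varepsilon^2v,x+\varepsilon y)\Delta_y+\varepsilon\,b(t+\varepsilon^2v,x+\varepsilon y)\cdot\nabla_y.
\]
By Lemma \ref{mf}(i), $\mathcal K^\varepsilon=\sum_{j<M}\varepsilon^j\mathcal K_j+\varepsilon^M\mathcal R$, where $\mathcal K_0=\frac12\gamma^2a(t,x)\Delta_y$. All these operators contain only derivatives of orders $1$ and $2$. The coefficients of $\mathcal K_j$ are polynomials in $(v,y)$ that do not depend on $\varepsilon$, and those of $\mathcal R$ are $O(\la y\ra^M)$. Define recursively
\[
(\partial_v+\mathcal K_0)w_j=-\phi_j,\qquad\phi_j=\sum_{k=1}^j\mathcal K_kw_{j-k},\qquad w_j(1,y)=|y_1|\one_{\{j=0\}}.
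\]
We claim that
\begin{equation}\label{wj}
|\partial_y^\alpha w_j(v,y)|\lesssim\la y\ra^C(1-v)^{(1-|\alpha|)/2},\qquad|\alpha|\ge1.
\end{equation}
For $j=0$ this holds because $|y_1|$ is Lipschitz. If it holds for smaller indices, then $|\partial^\alpha\phi_j(r,y)|\lesssim\la y\ra^C(1-r)^{-(1+|\alpha|)/2}$ for all $\alpha$. In Duhamel's formula $w_j(v)=\int_v^1e^{(r-v)\mathcal K_0}\phi_j(r)\,dr$, put the derivatives on $\phi_j$ when $r\le(1+v)/2$, and on the heat kernel otherwise. Both parts satisfy \eqref{wj}.

It follows that $w=\sum_{j<M}\varepsilon^jw_j$ satisfies $|(\partial_v+\mathcal K^\varepsilon)w|\lesssim\varepsilon^M\la y\ra^C(1-v)^{-1/2}$. It\^o's formula gives
\[
\E\big[|Z^1_1|\,\big|\,\F_t\big]=\sum_{j<M}\varepsilon^jw_j(0,0)+O(\varepsilon^M),\qquad w_0(0,0)=\sqrt{2/\pi}\;\sigma^N(t,x).
\]
Taking $\varepsilon^2=l\dn$ and summing with the weights $c_l$ proves \eqref{rich}.
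\end{proof}

The last lemma compares a diffusion with an Euler scheme, with a constant that does not depend on the dimension. Its second step is a discrete form of the bound by the Hellinger process in \cite[Chapter V]{js}.

\begin{lemma}\label{euler}
Let $dX_t=\Gamma(t,X_t)\,dW_t$ be a Markov diffusion, and let $P$ be the law of $(X_{t_k})_{k\le n}$. Let $\widetilde P$ be the law of the Euler scheme with coefficient $\widetilde\Gamma$ and the same initial law. Assume that $\Gamma,\widetilde\Gamma$ are diagonal with entries in $[1/2,2]$, and that for some $\alpha>0$
\[
\E\|\Gamma(t+u,X_{t+u})-\Gamma(t,X_t)\|^2_{\rm HS}\le\kappa u^\alpha,\qquad0\le t\le t+u\le T.
\]
Then, with $C_\alpha$ depending only on $\alpha$,
\[
\TV(P,\widetilde P)^3\le C_\alpha\Big(n\kappa\dn^\alpha+\sum_{k<n}\E\|(\Gamma-\widetilde\Gamma)(t_k,X_{t_k})\|^2_{\rm HS}\Big).
\]
\end{lemma}

\begin{proof}
Fix $k$ and write $\Gamma_v=\Gamma(v,X_v)$. Put $v_l=t_{k+1}-2^{-l}\dn$ and
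\[
X^{(l)}=X_{v_l}+\Gamma_{v_l}(W_{t_{k+1}}-W_{v_l}).
\]
Given $\F_{v_{l+1}}$, the variables $X^{(l)}$ and $X^{(l+1)}$ are Gaussian. Their covariances are $u_l\Gamma_{v_l}^2$ and $u_l\Gamma_{v_{l+1}}^2$, where $u_l=v_{l+1}-v_l$, and their means differ by $\int_{v_l}^{v_{l+1}}(\Gamma_v-\Gamma_{v_l})\,dW_v$. Let $\nu_l$ be the law of $(X_{t_k},X^{(l)})$. Convexity and \eqref{gauss} give $\mathsf h^2(\nu_l,\nu_{l+1})\lesssim\kappa u_l^\alpha$. Since $X^{(l)}\to X_{t_{k+1}}$, summing over $l$ shows that the squared distance between $\nu_0$ and the law of $(X_{t_k},X_{t_{k+1}})$ is at most $C_\alpha\kappa\dn^\alpha$.

Let $\mathsf h_k(x)$ be the Hellinger distance between the $k$-th transitions of $P$ and $\widetilde P$ from $x$, and let $\Sigma=\sum_k\mathsf h_k^2(X_{t_k})$. By the above and \eqref{gauss}, $\E_P[\Sigma]$ is bounded by the right-hand side in the lemma.

Fix $\delta>0$. Let $P'$ follow the transitions of $\widetilde P$ as long as the running sum of the $\mathsf h_k^2$, including the current term, is at most $\delta$. Afterwards let it follow those of $P$. Along every path, the product of the affinities between the transitions of $P$ and $P'$ is at least $1-\delta$. Hence $\mathsf h^2(P,P')\le\delta$. Moreover, $P'$ and $\widetilde P$ agree on $\{\Sigma\le\delta\}$, so
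\[
\TV(P',\widetilde P)\le P'(\Sigma>\delta)\le P(\Sigma>\delta)+\TV(P,P').
\]
Thus $\TV(P,\widetilde P)\le2\sqrt{2\delta}+\E_P[\Sigma]/\delta$, and we optimize in $\delta$.
\end{proof}

\subsection{Remaining proofs}

\subsubsection{Proof of Proposition \ref{field}}\label{pf:field}

\begin{proof}
Let $\mathcal G_t$ be the event that (i) and (ii) of Lemma \ref{good} hold at time $t$. Let $\Pi_t:\R^N\to L^2(I)$ be the linear fitting map, and write $\Pi_tf$ for its value at $(f(X^i_t))_i$. On $\mathcal G_t$ it reproduces polynomials of degree less than $M$ on each cube. Since least squares is an orthogonal projection, (ii) gives
\begin{equation}\label{Pi}
\|\Pi_tv\|^2_{L^2(J)}\lesssim\frac1N\sum_{i:\,X^i_t\in J}v_i^2.
\end{equation}
With the notation of Lemma \ref{resp}, define on $\mathcal G_t$
\[
\mathsf E_t=\Pi_t\zeta_t,\qquad\mathsf B_t=\Pi_tr_t+(\Pi_tS_t-\one_IS_t),
\]
and set both to $0$ elsewhere. By \eqref{Pi}, $\Re(\mathsf E_t,u)=\sum_iv_i\zeta^i_t$ for an $\F_t$-measurable vector $v$ with $|v|^2\lesssim\|u\|_2^2/N$. This proves the exponential bound. Also $\E[\|\Pi_tr_t\|_2^2\one_{\mathcal G_t}]\lesssim\dn/N$.

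By \eqref{Pi} and (i), on $\mathcal G_t$ every continuous $f$ satisfies
\[
\|\Pi_tf-f\|^2_{L^2(I)}\lesssim\sum_{J\subset I}\ell^d\inf_{\deg P<M}\|f-P\|^2_{L^\infty(J)}.
\]
Write $S_t=g\star\mu_t+g\star\eta_t$. The first term is smooth by Lemma \ref{mf} and contributes $O(\ell^{2M})=O(\ell^{2s}/N)$. By \eqref{bh} and \eqref{white1}, the second contributes in expectation at most
\[
C\ell^{2s}\int\la\xi\ra^{2s}|\widehat g(\xi)|^2\,\E|\widehat\eta_t(\xi)|^2\,d\xi\lesssim\ell^{2s}/N.\qedhere
\]
\end{proof}

\subsubsection{Proof of Theorem \ref{coer}}\label{pf:coer}

\begin{proof}
Fix $z$ and write $\omega=\overline\omega_z$, so that $\beta^{2d}\le\omega\lesssim\Omega=o(\sqrt n)$. Every $h\in2\mathcal S_z$ has spectrum in $B_{C\omega}$ and satisfies $\|h\|_2\lesssim1$. Each of its derivatives is therefore polynomially bounded in $L^2$. Define
\[
\mathsf q(y)=\|\chi\,\nabla h(\cdot-y)\|_2^2,\qquad Q_t=\la\mu^N_t,\mathsf q\ra.
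\]
All negligible terms below are uniform in $z$, $h$ and $y$.

\medskip\noindent\emph{Step 1: the weight varies slowly.} Let $|e|\le\omega^{-1/2}$. If $\chi(x+e)\ge\exp(-\omega^{1/8})$, then $9-|x+e|^2\ge\omega^{-1/8}$, and $|\nabla\log\chi|\lesssim\omega^{1/4}$ on the segment from $x$ to $x+e$. Hence in all cases $\chi(x+e)\le2\chi(x)+\negl$, and
\begin{equation}\label{slow}
\mathsf q(y+e)\lesssim\mathsf q(y)+\negl.
\end{equation}
Because $h$ is band-limited, $\nabla^2h=K\star\nabla h$ for a kernel with $|K(x)|\lesssim\omega^{d+1}\la\omega x\ra^{-p}$ for every $p$. Minkowski's inequality and \eqref{slow} give $\|\chi\nabla^2h(\cdot-y)\|_2\lesssim\omega\,\mathsf q(y)^{1/2}+\negl$. By Taylor's formula,
\begin{align}
\|\chi\,[h(\cdot-y-e)-h(\cdot-y)]\|_2&\lesssim|e|\,\mathsf q(y)^{1/2}+\negl,\label{tay1}\\
\|\chi\,[h(\cdot-y-e)-h(\cdot-y)+e\cdot\nabla h(\cdot-y)]\|_2&\lesssim\omega|e|^2\,\mathsf q(y)^{1/2}+\negl.\label{tay2}
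\end{align}

\medskip\noindent\emph{Step 2: a small-ball estimate.} Let $\kappa>0$ be a small constant, and let $\tau$ be a multiple of $M\dn$ in $[\kappa\omega^{-2},2\kappa\omega^{-2}]$. For $t\in\cT$, put $t'=t-\tau$ and start the processes \eqref{tilde} at time $t'$. Set
\[
U_j=\chi\,h(\cdot-\widetilde X^j_t),\qquad\overline U_t=\frac1N\sum_jU_j,\qquad\mathsf q_j=\mathsf q(X^j_{t'}).
\]
In this step, expectations are conditional on $\F_{t'}$. Let $\sigma_j=\sigma^N(t',X^j_{t'})\ge\mathfrak m$ and $w_j=W^j_t-W^j_{t'}$. Then $\widetilde X^j_t-X^j_{t'}=\sigma_jw_j+O(\tau)$ in every $\mathbb L^q$. This increment exceeds $\omega^{-1/2}$ with negligible probability. By \eqref{tay2},
\[
U_j=\chi\,h(\cdot-X^j_{t'})-\sigma_j\,w_j\cdot\chi\nabla h(\cdot-X^j_{t'})+\varrho_j,\qquad\E[\|\varrho_j\|_2^4]^{1/4}\le C\sqrt{\kappa\tau\mathsf q_j}+\negl,
\]
where $C$ does not depend on $\kappa$. The second term has mean square norm $\sigma_j^2\tau\mathsf q_j$.

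Let the $U_j'$ be conditionally independent copies of the $U_j$, and put $\Xi=N^{-1}\sum_j(U_j-U_j')$. The summands are independent and symmetric. If $\kappa$ is small enough and $Q_{t'}\ge n^{-3}$, we obtain
\[
\E\|\Xi\|_2^2\gtrsim\frac{\tau Q_{t'}}N,\qquad\E\|\Xi\|_2^4\le\frac3{N^4}\Big(\sum_j\E[\|U_j-U_j'\|_2^4]^{1/2}\Big)^2\lesssim\Big(\frac{\tau Q_{t'}}N\Big)^2.
\]
We apply the Paley--Zygmund inequality, together with $\P(\|\Xi\|_2\ge2x)\le2\P(\|\overline U_t\|_2\ge x)$. This yields constants $c_*,p_*>0$ such that the $\F_t$-measurable event
\[
\mathcal E_t(h)=\{Q_{t'}<n^{-3}\}\cup\{\|\overline U_t\|_2^2\ge c_*\tau Q_{t'}/N\}
\]
satisfies $\P(\mathcal E_t(h)\,|\,\F_{t'})\ge p_*$.

\medskip\noindent\emph{Step 3: uniformity in $h$.} Split $\cT$ into arithmetic progressions of step $\tau$. Each has at least $c\omega^2$ elements. By the Azuma--Hoeffding inequality, the events $\mathcal E_t(h)$ occur for a proportion at least $p_*/2$ of the times in a progression, except with probability $e^{-c\omega^2}$. The coefficient ball $\{|\theta|\le2L\}$ has a net of mesh $n^{-A-5}$ and cardinality $\exp(O(\beta^{2d}\log n))$. Since $\omega^2\ge\beta^{4d}$, a union bound applies. W.o.p., for all $z$ and all $h$ in the net, $\mathcal E_t(h)$ occurs for a proportion at least $p_*/2$ of the $t\in\cT$.

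By Lemma \ref{dec} and the moment bounds, w.o.p.\ we also have, for all $j,t,z$,
\[
|X^j_t-\widetilde X^j_t|\le\beta\tau N^{-1/2},\qquad|\widetilde X^j_t-X^j_{t'}|\le\tfrac12\omega^{-1/2}.
\]
Then \eqref{slow}, \eqref{tay1} and the Cauchy--Schwarz inequality give $Q_t\lesssim Q_{t'}+\negl$ and
\[
\|\chi\,(h\star\mu^N_t)-\overline U_t\|_2\lesssim\beta\sqrt\tau\,\sqrt{\tau Q_{t'}/N}+\negl.
\]
The error is measured by the same quantity $Q_{t'}$ as the signal, and $\beta\sqrt\tau\to0$. Therefore, on $\mathcal E_t(h)$,
\[
Q_t\lesssim N\omega^2\|\chi\,(h\star\mu^N_t)\|_2^2+n^{-3}.
\]
Among the times at which $\mathcal E_t(h)$ occurs, one satisfies $\|\chi(h\star\mu^N_t)\|_2^2\le(2/p_*)\nn{h}^2$. The quantities $Q_t^{1/2}$, $\|\chi(h\star\mu^N_t)\|_2$ and $\nn{h}$ are seminorms of $h=f_\theta$ bounded by $C\omega|\theta|$, so we can pass from the net to all $h$. We conclude that w.o.p., for every $z$ and every $h\in2\mathcal S_z$, there is $t\in\cT$ with
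\begin{equation}\label{onetime}
Q_t+\|\chi\,(h\star\mu^N_t)\|_2^2\lesssim\rho^2,\qquad\rho^2:=N\omega^2\nn{h}^2+n^{-3}.
\end{equation}

From now on we fix this $t$ and also work on the event of Lemma \ref{good}. By Lemmas \ref{good}(iii) and \ref{mf}(ii), every unit ball centred in $B_{R+2}$ has $\mu^N_t$-mass at least $c$. Hence
\begin{equation}\label{grad}
\|\nabla h\|^2_{L^2(B_{R+2})}\lesssim\int|\nabla h(u)|^2\int\chi(u+y)^2\,\mu^N_t(dy)\,du=Q_t\lesssim\rho^2.
\end{equation}

\medskip\noindent\emph{Step 4: the case $z\ne0$.} Choose $j$ with $|z_j|$ maximal. On the cube $\beta(z+[-\frac{15}{16},\frac{15}{16}]^d)$ we have $|\xi_j|\asymp\omega_z$. Multiplying $1/(i\xi_j)$ by a smooth cutoff adapted to this cube, we get $h=K\star\partial_jh$ with $|K(x)|\lesssim\omega_z^{-1}\beta^d\la\beta x\ra^{-p}$ for every $p$. Thus
\[
\|h\|_{L^2(B_{R+1})}\lesssim\omega_z^{-1}\|\nabla h\|_{L^2(B_{R+2})}+\negl,
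\]
and \eqref{grad} proves the claim.

\medskip\noindent\emph{Step 5: the case $z=0$.} Here \eqref{grad} determines $h$ only up to a constant. Let $k$ be a smooth probability density supported in $B_1$, and put $H(y)=\int k(x)h(x-y)\,dx$. Since $\|h\|_2\lesssim1$, both $H$ and $\nabla H$ are $O(1)$. Since $\chi\gtrsim1$ on $B_2$,
\[
|\la\mu^N_t,H\ra|\lesssim\|\chi\,(h\star\mu^N_t)\|_2\lesssim\rho,\qquad\sup_{|y'-y|\le1}|\nabla H(y')|\lesssim\mathsf q(y)^{1/2}.
\]
Let $p=1+d/(4s)\in(1,2)$, $G=|\nabla H|^*$ and $\rho_1=\rho+(\beta^{d+1}/N)^{1/p}$. Lemma \ref{good}(iii), applied to $G^p$, gives $\|G\|_{L^p(\mu_t)}\lesssim\rho_1$. With $\overline H=\la\mu_t,H\ra$, Lemma \ref{mf}(iii) then gives $\la\mu_t,|H-\overline H|\ra\lesssim\rho_1$. Since $|H-\overline H|^*\le|H-\overline H|+G$, a second application of Lemma \ref{good}(iii) yields $|\la\mu^N_t,H\ra-\overline H|\lesssim\rho_1$.

Consequently $\la\mu_t,|H|\ra\lesssim\rho_1$, and Lemma \ref{mf}(ii) gives $|\int_{B_1}H|\lesssim\rho_1$. The last integral is a fixed multiple of the average of $h$ against a bounded probability density on $B_2$. Poincar\'e's inequality on $B_{R+2}$ and \eqref{grad} now give $\|h\|_{L^2(B_{R+2})}\lesssim\rho_1$.

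Finally, $N^{-2/p}\le n^{-1/p}$ and $1/p=4s/(4s+d)>2s/(2s+d)$. For small $\epsilon$ we therefore have $\rho_1^2\lesssim\rho^2+\Omega^{-2s}$. Since $\omega^2=K_0$, the proof is complete.
\end{proof}

\subsubsection{Proof of Theorem \ref{lower}}\label{pf:lower}

\begin{proof}
Choose an integer $M_1$, depending only on $A,s,d$, such that $N\Omega^{-2M_1}\le n^{-2}$. Let $\psi=\partial_1^{M_1}\psi_0$ with $0\ne\psi_0\in C_c^\infty((0,1)^d)$. Let $\Lambda$ be the set of $m\in\Z^d$ with $m+[0,1]^d\subset B_{R\Omega}$, so that $|\Lambda|\asymp\Omega^d$. For a small constant $c_0>0$, define
\[
g_\theta(x)=c_0\Omega^{-s}\sum_{m\in\Lambda}\theta_m\psi(\Omega x-m),\qquad\theta\in\{0,1\}^\Lambda.
\]
We have $\|g_\theta\|_{H^r}\lesssim c_0\Omega^{r-s}$ for $r\ge0$, by direct computation for integer $r$ and then by interpolation. Hence $1+g_\theta$ satisfies $\mathcal A_1)$, and $\|g_\theta\|_*=o(1)$. Let $P_\theta$ be the law of the observations for the corresponding element of $\mathcal P_0$, and $\widetilde P_\theta$ that of its Euler scheme.

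Let $\theta'$ equal $\theta$ or differ from it in one coordinate. We apply Lemma \ref{euler} in $\R^{dN}$ to $P_\theta$ and $\widetilde P_{\theta'}$. All expectations, and the law $\mu_t$, refer to $\theta$.

Since $|\widehat g_\theta(\xi)|\lesssim(|\xi|/\Omega)^{M_1}$, Lemma \ref{mf}(i) shows that the first derivatives of $g_\theta\star\mu_t(x)$ in $(t,x)$ are $O(\Omega^{-M_1})$. Together with \eqref{white2}, this gives
\[
\sum_i\E\big|\sigma^N(t+u,X^i_{t+u})-\sigma^N(t,X^i_t)\big|^2\lesssim\big(\|g_\theta\|_*^2+N\Omega^{-2M_1}\big)u.
\]
The hypothesis of Lemma \ref{euler} thus holds with $\alpha=1$ and $\kappa=o(1)$.

Next let $f=g_\theta-g_{\theta'}$ and $w=f\star\mu^N_t$, where $t$ is an observation time. By Lemma \ref{good}(i) and Sobolev's inequality on each cube, w.o.p.
\[
\la\mu^N_t,w^2\ra\lesssim\sum_J\ell^d\sup_Jw^2\lesssim\|w\|_2^2+\ell^{2d}\|\nabla^dw\|_2^2.
\]
By Plancherel's identity, \eqref{white1} and the bound $|\widehat f(\xi)|\lesssim(|\xi|/\Omega)^{M_1}$,
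\[
\E\|\nabla^rw\|_2^2\lesssim N^{-1}\|\nabla^rf\|_2^2+\Omega^{-2M_1},\qquad\text{where }\|\nabla^rf\|_2^2\lesssim c_0^2\Omega^{2r-2s-d}.
\]
Since $\ell\Omega\le1$ and $\Omega^{2s+d}=n$, we get $\sum_i\E[w(X^i_t)^2]\lesssim c_0^2/n+n^{-2}$. Lemma \ref{euler} now gives $\TV(P_\theta,\widetilde P_{\theta'})^3\lesssim c_0^2+o(1)$.

For $c_0$ small enough, neighbouring $\theta,\theta'$ therefore satisfy
\[
\TV(P_\theta,P_{\theta'})\le\TV(P_\theta,\widetilde P_{\theta'})+\TV(\widetilde P_{\theta'},P_{\theta'})\le\tfrac12.
\]
The bumps have disjoint supports in $B_R$ and squared norm of order $\Omega^{-2s-d}$. Assouad's lemma gives a risk of at least $c|\Lambda|\Omega^{-2s-d}\asymp\Omega^{-2s}$.
\end{proof}

\subsubsection{Proof of Theorem \ref{iid}}\label{pf:iid}

\begin{proof}
Let $\omega=1+2\sqrt{\log(Nn)}$ and $g(x)=c_0\omega^{-s}\Theta(x)\cos(\omega x_1)$. For small $c_0$, the function $1+g$ satisfies $\mathcal A_1)$, and $\|g\|^2_{L^2(B_R)}\gtrsim\omega^{-2s}$. Let $\gamma_t=\mathcal N(0,(1+t)I_d)$ be the law of $Z_t=\overline X_0+W_t$. The spectrum of $g$ lies in $\{|\xi|\ge\omega-1\}$, so
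\[
\|g\star\gamma_t\|_\infty\lesssim e^{-(\omega-1)^2/2}=(Nn)^{-2}=:\varrho.
\]
Since $g$ is Lipschitz, $\|g\star\mu_t\|_\infty\lesssim\varrho+\lp{\overline X_t-Z_t}2$. Moreover, $\overline X_t-Z_t=\int_0^t(g\star\mu_v)(\overline X_v)\,dW_v$. Gronwall's lemma gives $\|g\star\mu_t\|_\infty\lesssim\varrho$. Using the Lipschitz property once more,
\[
\E|\sigma(t+u,\overline X_{t+u})-\sigma(t,\overline X_t)|^2\lesssim\min(u,\varrho^2)\le\varrho\sqrt u.
\]
Apply Lemma \ref{euler} to the $N$ copies, with $\alpha=1/2$, $\kappa=CN\varrho$ and $\widetilde\Gamma=\mathrm{Id}$. Then $\widetilde P$ is exactly the law of the observations for $\varphi=1$, and $\TV(P,\widetilde P)^3\lesssim Nn\varrho\to0$. Assouad's lemma with $|\Lambda|=1$ gives a risk of at least $c\,\omega^{-2s}\asymp\log(Nn)^{-s}$.
\end{proof}

\end{document}
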